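\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\A{{\cal A}}
\def\B{{\cal B}}
\def\I{{\cal I}}
\def\E{{\mathbb E}}
\def\Ad{{\mathrm{Ad}\,}}
\def\Tr{{\mathrm{Tr}\,}}
\def\Erel{E_{\mathrm{rel}}}
\def\Eneg{E_{\mathrm{neg}}}
\def\Edist{E^\epsilon_{\mathrm{dist}}}
\def\Ecost{E^\epsilon_{\mathrm{cost}}}

\title{\huge On Entanglement and Central Charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vacuum entanglement of two intervals in a conformal field theory
diverges when the intervals approach each other. We determine the
leading term of this divergence. For a completely rational chiral net
with central charge $c$ and intervals with cross ratio
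$\eta\to\infty$, the relative entropy of entanglement, the single copy
distillable entanglement and the single copy entanglement cost are all
asymptotic to $\frac{c}{12}\ln\eta$, and the logarithmic negativity is
asymptotic to $\frac c8\ln\eta$. The same holds, with $c_L+c_R$ in
place of $c$, for split two dimensional nets with finite mutual
information and Haag duality for two double cones, rational or not.
For these theories this proves the Calabrese--Cardy--Tonni formula for
negativity to leading order, and closes the gap between the bounds of
Hollands and Sanders. The proof rests on Xu's duality between relative
entropies of an algebra and its commutant.
\end{abstract}

\newpage

\section{Introduction}

Two formulas stand out in the physics literature on entanglement in
two dimensional CFT. With a cutoff $\delta$, an interval of length $l$
has entanglement entropy $\frac c3\ln\frac l\delta$ (cf. \cite{HLW},
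\cite{CC}), and two adjacent intervals have logarithmic negativity
$\frac c4\ln\frac{l_1l_2}{\delta(l_1+l_2)}$ (cf. \cite{CCT}). Both are
derived by the replica trick. Local algebras have no density matrices,
so to turn these formulas into mathematical statements one separates
two intervals $A,B$ by small gaps and asks how entangled the vacuum is
on $\A(A)\vee\A(B)\simeq\A(A)\otimes\A(B)$. This is the program of
Hollands and Sanders \cite{HS}.

The difficulty is already visible for matrix algebras. For a pure
state the relative entropy of entanglement is half of the mutual
information. A mixed state can have large mutual information and no
entanglement at all. The vacuum on two separated intervals is a
faithful state of a type III factor, and so is far from pure.

The following was known. Let $\eta$ be the cross ratio
(\ref{eta}), which is of the order of the inverse width of a closing
gap. In \cite{HS} the relative entropy of entanglement $\Erel$ of a
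chiral net is bounded above by the logarithm of a character, which
typically grows like a power of $\eta$. It is bounded below by a
multiple of $\ln\eta$ whose coefficient is not determined. The mutual
information is $\frac c6\ln\eta+O(1)$. This was proved for nets
related to free fermions in \cite{LX} and \cite{X}, and recently for
all completely rational nets in \cite{X2}. It gives
$\Erel\le\frac c6\ln\eta+O(1)$. As far as we know, the true coefficient
of $\Erel$ was open, and the negativity formula had not been proved for
any general class of nets.

We settle both questions in Th. \ref{main} and Th. \ref{main2}. For a
completely rational chiral net the answer is
$$
\Erel=\frac c{12}\ln\eta+o(\ln\eta),\qquad
\Eneg=\frac c8\ln\eta+o(\ln\eta).
$$
The first number is also the amount of entanglement that can be
distilled from a single copy of the vacuum, and the amount needed to
prepare it. In two dimensions $c$ is replaced by $c_L+c_R$, and for
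$c_L=c_R$ we obtain the coefficients in the two formulas above.

Our starting point is the idea of Xu in \cite{X}. The difference of two
relative entropies, one on an algebra and one on its commutant, is
computed by a single spatial derivative, and the failure of Haag
duality contributes a term bounded by the logarithm of the global
index. When $A$ and $B$ come close, the entropy on the commutant stays
bounded. We draw two conclusions from this. First, the duality locates
the spectral distribution of the relative modular operator, and not
only its mean (Prop. \ref{two}). Second, after passing to intermediate
type I factors the vacuum has essentially bounded rank (Lemma
\ref{tight}), so that it behaves like a pure state after all.
Negativity is governed by atypical parts of the spectrum and needs two
more arguments. For the lower bound we compare the cross ratios $\eta$
and $\eta^2$. For the upper bound we represent the partial transpose by
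a Jordan curve which runs through $B$ backwards.

Several tools come from elsewhere. Product states with geometric
modular flow and their spatial derivatives appear in \cite{KL2} and
\cite{X2}. Intermediate type I factors are used to define entropies in
\cite{LX2}. The formula for one interval in Lemma \ref{one} is due to
Hollands \cite{Hol} and Panebianco \cite{Pan}. Our use of curves is
inspired by the estimates of \cite{MTW}, by the insertions along arcs of
\cite{HT}, and by the use of conformal welding in \cite{FH2}.

In \S2 we define the entanglement measures and prove two lemmas on
relative entropy. In \S3 we state and prove the theorem for chiral nets.
In \S4 we give the changes needed in two dimensions.

\section{Preliminaries}

\subsection{Spatial derivatives, relative entropy and entanglement
measures}

Inner products are linear in the second variable, and states are
normal. Let $\Psi$ be a cyclic and separating unit vector for a von
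Neumann algebra $M$, with vector states $\psi$ on $M$ and $\psi'$ on
$M'$. For faithful states $\sigma$ on $M$ and $\sigma'$ on $M'$, let
$d\sigma/d\sigma'$ be the spatial derivative (cf. \cite{Con}). Its
inverse is $d\sigma'/d\sigma$. Its imaginary powers implement the
modular group of $\sigma$ and the reversed modular group of $\sigma'$,
and
$(d\sigma_1/d\sigma')^{it}=[D\sigma_1:D\sigma]_t(d\sigma/d\sigma')^{it}$.

We write $L=L(\psi,\sigma)$ for a random variable whose law is the
spectral measure of $-\ln(d\sigma/d\psi')$ in $\Psi$. Its mean $\E L$ is
the relative entropy $S(\psi,\sigma)$. Since $\E e^{-L}=1$, we have
$\E|L|\le S(\psi,\sigma)+2$. The cocycle $u_t=[D\psi:D\sigma]_t$
satisfies $\psi(u_t)=\E e^{itL}$, and therefore
\begin{equation}\label{coc}
\|(u_t^*-1)\Psi\|^2=2\E(1-\cos tL)\le2|t|\,(S(\psi,\sigma)+2).
\end{equation}

We use the following standard facts (cf. Chapter 5 of \cite{OP}).

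\begin{theorem}\label{facts}
(1) Relative entropy of positive functionals decreases under normal
unital completely positive maps, is additive over direct sums, and is
continuous along increasing sequences of subalgebras.

(2) If $F:M\to N$ is a faithful normal conditional expectation, then
$S(\psi,\sigma F)=S(\psi|_N,\sigma)+S(\psi,\psi F)$.

(3) If $\psi,\sigma$ are states and $\psi\le d\sigma$, then
$S(\psi,\sigma)\le\ln d$.

(4) If $\psi$ is a state on $M_1\otimes M_2$ with restrictions $\psi_i$,
then
$$S(\psi,\sigma_1\otimes\sigma_2)=S(\psi,\psi_1\otimes\psi_2)
+S(\psi_1,\sigma_1)+S(\psi_2,\sigma_2).$$
\end{theorem}

Applying (1) to the measurement $\{y,1-y\}$, we get for positive
functionals of norm at most one
\begin{equation}\label{binary}
S(\psi,\sigma)\ge\psi(y)\ln\frac1{\sigma(y)}-1,\qquad 0\le y\le1 .
\end{equation}

A state on $M_1\otimes M_2$ is {\bf separable} if it lies in the norm
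closed convex hull of the product states. LOCC stands for local
operations and classical communication. Such protocols act on states by
positive linear maps which preserve separability. Let $\Phi_d$ be the
projection onto $d^{-1/2}\sum_ie_i\otimes e_i$ in
$\mathbb C^d\otimes\mathbb C^d$. Separable states take a value at most
$1/d$ on $\Phi_d$, and as a density matrix $\Phi_d$ is dominated by $d$
times a separable state.

\begin{definition}
Let $\psi$ be a state on $M_1\otimes M_2$ and let $0<\epsilon<1$.

(1) The relative entropy of entanglement $\Erel$ is the infimum of
$S(\psi,\sigma)$ over separable states $\sigma$.

(2) $\Edist$ is the supremum of $\ln d$ such that LOCC turns one copy of
$\psi$ into a state with value at least $1-\epsilon$ on $\Phi_d$.

(3) $\Ecost$ is the infimum of $\ln d$ such that LOCC turns $\Phi_d$
into a state $\tau$ with $\|\tau-\psi\|\le2\epsilon$.

(4) The logarithmic negativity $\Eneg$ is the logarithm of the norm of
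the functional $a\otimes b^{op}\mapsto\psi(a\otimes b)$ on the algebraic
tensor product of $M_1$ and $M_2^{op}$, with the minimal $C^*$-norm.
\end{definition}

For matrix algebras the norm in (4) is the trace norm of the partial
transpose, as in \cite{VW}. None of the four quantities increases when
$M_1,M_2$ are replaced by subalgebras.

We need one result from quantum information theory. It is the one shot
state merging theorem, Prop. 4 of \cite{HOW}, with $H_a$ enlarged if
necessary.

\begin{theorem}\label{merge}
Consider a sequence of unit vectors in finite dimensional spaces
$H_a\otimes H_b\otimes H_e$, with reduced density matrices $\rho_b$ on
$H_b$, and a sequence of integers $d$. If
$d\,\dim H_e\,\|\rho_b\|\to0$, then one way LOCC between $a$ and $b$
produces states whose value on $\Phi_d$ tends to $1$.
\end{theorem}

\subsection{Two results on relative entropy}

The first lemma is the form of Xu's duality that we need (cf. Prop. 2.4
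of \cite{X} and Lemma 3.1 of \cite{X2}).

\begin{lemma}\label{dual}
Write $d\sigma/d\sigma'=e^{-D}$. If $\Psi$ is in the domain of $D$ and
both entropies below are finite, then
$$S(\psi,\sigma)-S(\psi',\sigma')=\langle\Psi,D\Psi\rangle.$$
\end{lemma}

\begin{proof}
Say that a family of unitaries $V_t$ has slope $\alpha\in\mathbb R$ if
$\langle\Psi,V_t\Psi\rangle=1+i\alpha t+o(t)$. Then $\|(V_t-1)\Psi\|^2$
and $\|(V_t^*-1)\Psi\|^2$ are $o(t)$. By the Cauchy--Schwarz inequality
slopes add under products. Now compare slopes in
$$e^{-itD}=[D\psi:D\sigma]_t^*\,(d\psi/d\psi')^{it}\,[D\psi':D\sigma']_t.$$
The three factors have slopes $-S(\psi,\sigma)$, $0$ and
$S(\psi',\sigma')$.
\end{proof}

The second lemma is of a kind familiar in hypothesis testing (cf.
\cite{PW}).

\begin{lemma}\label{tests}
Let $M,\psi,\sigma$ depend on a parameter $\ell\to\infty$, and suppose
that $L(\psi,\sigma)/\ell\to m$ in probability.

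(1) If $r<m$, there are projections $x\in M$ with $\psi(x)\to1$ and
$\sigma(x)\le e^{-r\ell}$.

(2) If $r>m$, $0\le y\le1$ and $\sigma(y)=O(e^{-r\ell})$, then
$\psi(y)\to0$.
\end{lemma}

\begin{proof}
$M\Psi$ is a core for $(d\sigma/d\psi')^{1/2}$, and
$\|(d\sigma/d\psi')^{1/2}z\Psi\|^2=\sigma(zz^*)$. Minimizing a quadratic
form gives
$$
\E\frac1{1+e^{L-r'\ell}}=\inf_{z\in M}
\big\{\|(1-z)\Psi\|^2+e^{r'\ell}\sigma(zz^*)\big\}.
$$
Take $r'$ strictly between $r$ and $m$.

Ad (1): The left side tends to $0$. So for large $\ell$ there are $z$
with $\sigma(zz^*)\le e^{-r'\ell}$ and $\|(1-z)\Psi\|\to0$. Let $x$ be
the spectral projection of $zz^*$ for $[e^{(r-r')\ell},\infty)$. Then
$\sigma(x)\le e^{-r\ell}$, and
$\|(1-x)\Psi\|\le\|(1-z)\Psi\|+\|(1-x)z\|\to0$.

Ad (2): The left side tends to $1$, and the choice $z=y$ bounds it by
$1-\psi(y)+o(1)$.
\end{proof}

\section{Chiral CFT case}

\subsection{Conformal nets and the main theorem}

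Let $\A$ be an irreducible, local, diffeomorphism covariant net on
$S^1=\mathbb R\cup\{\infty\}$. It has Hilbert space $H$, vacuum vector
$\Omega$, vacuum state $\omega$, stress tensor $T$ and central charge
$c>0$. We write $U$ for the projective representation of orientation
preserving diffeomorphisms, and $\omega^g$ for the vector state of
$U(g)^*\Omega$. Vector fields are written as functions $f(x)$, and
$\{g,x\}$ is the Schwarzian derivative. For an interval $K=(a,b)$ we put
$k_K(x)=(x-a)(b-x)/(b-a)$, and we extend this by M\"obius covariance, so
that $k_{(0,\infty)}=x$ and $k_{K'}=-k_K$. We use these standard
properties (cf. \cite{BGL}, \cite{FH}, \cite{GW}).

\begin{itemize}
\item[(N1)] $\Ad U(g)$ maps $\A(K)$ onto $\A(gK)$, by a map which depends
only on $g|_K$. If $g$ is supported in $K$, then $U(g)\in\A(K)$. The
vacuum is M\"obius invariant.
\item[(N2)] The vectors $U(g)\Omega$ lie in a common invariant core of
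the $T(f)$, on which
$$U(g)T(f)U(g)^*=T(g_*f)-\frac c{24\pi}\int f\,\{g,x\}\,dx.$$
We have $\omega(T(f))=0$, and $T(f)\Omega=0$ for M\"obius fields. For
real $f\in C_c^\infty(\mathbb R)$,
$\|T(f)\Omega\|^2=\frac c{48\pi^2}\int_0^\infty\nu^3|\hat f(\nu)|^2d\nu$.
\item[(N3)] $\A(K)$ is a factor with commutant $\A(K')$, and is generated
by the algebras of relatively compact subintervals. $\Omega$ is cyclic
and separating for it, with modular operator $e^{-2\pi T(k_K)}$. If $f$
vanishes at the end points of $K$, then $\Ad e^{itT(f)}$ restricts to an
automorphism of $\A(K)$ which depends only on $f|_K$.
\end{itemize}

Let $A,B$ be intervals with disjoint closures, and let $X,Y$ be the two
complementary intervals. With $r_K$ the distance between the end points
of $K$, put
\begin{equation}\label{eta}
\eta=\eta(A,B)=\frac{r_Ar_B}{r_Xr_Y},\qquad M=\A(A)\vee\A(B).
\end{equation}
The net is split by \cite{MTW}, so $M\simeq\A(A)\otimes\A(B)$. The
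entanglement measures of $\omega$ on $M$ depend only on $\eta$. We write
$\omega_K$ for the restriction of $\omega$ to $\A(K)$, and $S_K$ for
relative entropy on $\A(K)$. A completely rational net also has the
following property.

\begin{itemize}
\item[(N4)] The net is split, the mutual information
$\I(A,B)=S(\omega,\omega_A\otimes\omega_B)$ is finite, and
$\A(X)\vee\A(Y)\subset M'$ is an irreducible subfactor of finite index
$\mu$.
\end{itemize}

The statement about the subfactor is in \cite{KLM}. Finiteness of $\I$ is
Th. 1.1 of \cite{X2}, which rests on the trace class theorem of
\cite{HT2}.

\begin{theorem}\label{main}
Let $\eta\to\infty$ and fix $0<\epsilon<1$.

(1) If $\A$ is completely rational, then each of $\Erel$, $\Edist$ and
$\Ecost$ equals $\frac c{12}\ln\eta+o(\ln\eta)$.

(2) If $\A$ is completely rational, then
$\Eneg=\frac c8\ln\eta+o(\ln\eta)$.

(3) For every conformal net $\Eneg$ is finite for all $\eta$, and
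$\Eneg\le\frac c8\ln\eta+o(\ln\eta)$.
\end{theorem}

In \S\ref{secdual}--\S\ref{seclow} we prove (1) and the lower bound in
(2), using only (N1)--(N4). Part (3) is proved in \S\ref{secup}.

\subsection{Duality for two intervals}\label{secdual}

For $K=(a,b)$ and a diffeomorphism $h$ put
$$\lambda_K(h)=\frac{h'(a)h'(b)(b-a)^2}{(h(b)-h(a))^2}.$$
This expression is invariant under M\"obius changes of coordinate in the
source and in the target, which defines it for all $K$ and $h$. The next
formula is from \cite{Hol} and \cite{Pan}. We include a proof because we
need it in \S4 as well.

\begin{lemma}\label{one}
For every diffeomorphism $h$,
\begin{equation}\label{oneeq}
S_K(\omega^h,\omega)=-\frac c{12}\int_Kk_K\{h,x\}\,dx
+\frac c{12}\ln\lambda_K(h).
\end{equation}
If $K=hK=(0,\infty)$ and $G(y)=\ln h(e^y)$, the right side equals
\begin{equation}\label{logeq}
\frac c{24}\int_{\mathbb R}\big[(G''/G')^2+(G'-1)^2\big]dy.
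\end{equation}
\end{lemma}

\begin{proof}
Call the right side of (\ref{oneeq}) $s_K(h)$. By M\"obius invariance we
may assume $K=hK=(0,\infty)$. Then $G-y$ is bounded and its derivatives
decay exponentially. The identities
$x^2\{h,x\}=\{G,y\}+\frac12(1-G'^2)$ and
$\ln\lambda_K(h)=-\int(G'-1)dy$ show that $s_K(h)$ is (\ref{logeq}).

If $h$ is supported in $K$, then $\omega^h=\omega$ on $\A(K)'$. The
definition of relative entropy gives
$S_K(\omega^h,\omega)=2\pi\omega^h(T(k_K))=s_K(h)$.

In general, fix $\chi\in C_c^\infty(\mathbb R)$ with $0\le\chi\le1$ and
$\chi=1$ on $[-1,1]$, and put
$$G_n=y+\chi(y/n)(G-y),\qquad\tilde G_n=y+(1-\chi(y/n))(G-y).$$
For large $n$ both are diffeomorphisms. The value of (\ref{logeq}) tends
to $s_K(h)$ along $G_n$ and to $0$ along $\tilde G_n$. The first sequence
gives diffeomorphisms supported in $K$ which agree with $h$ on
$(e^{-n},e^n)$. By (1) of Th. \ref{facts} we get
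$S_K(\omega^h,\omega)\le s_K(h)<\infty$, and the same holds for $K'$.

Lemma \ref{dual} now applies, and gives for every $h$
$$S_K(\omega^h,\omega)\ge2\pi\omega^h(T(k_K))=s_K(h)-s_{K'}(h).$$
Apply the second cutoff on $K'$. It leaves $h$ unchanged near $\bar K$
and makes $s_{K'}$ arbitrarily small. Hence
$S_K(\omega^h,\omega)\ge s_K(h)$.
\end{proof}

Let $F:M'\to\A(X)\vee\A(Y)$ be the conditional expectation. It is unique
by irreducibility, hence covariant under diffeomorphisms. Put
$$\Gamma(A,B)=S\big(\omega|_{M'},(\omega_X\otimes\omega_Y)F\big).$$
By Th. \ref{facts} and the Pimsner--Popa inequality
$\omega\le\mu\,\omega F$ (cf. \cite{PP}),
\begin{equation}\label{gamma}
0\le\Gamma(A,B)\le\I(X,Y)+\ln\mu.
\end{equation}
By monotonicity the right side stays bounded as $\eta\to\infty$.

For completely rational chiral nets, part (1) below is contained in Th.
1.2 of \cite{X2}, where the constant is also determined.

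\begin{proposition}\label{two}
(1) $\I(A,B)-\Gamma(A,B)-\frac c6\ln\eta$ is constant. In particular
$\I(A,B)=\frac c6\ln\eta+O(1)$ as $\eta\to\infty$.

(2) $L(\omega|_M,\omega_A\otimes\omega_B)/\ln\eta\to c/6$ in probability
as $\eta\to\infty$.
\end{proposition}

\begin{proof}
Take $R\ge10$ and
$$B=(-\infty,0),\quad X=(0,1),\quad A=(1,R),\quad Y=(R,\infty),$$
so that $\eta=R-1$. Fix a smooth function $p$ whose only zeros are $0$ and
$1$, with $p=-x$ for $x\le\frac12$, $p=x-1$ near $1$, and $p=x$ for
$x\ge2$. Put
$$f(x)=p(x)-Rp(x/R)-x.$$
This is a smooth vector field on $S^1$. It equals $-x$ outside
$(\frac12,2R)$, $x-1$ near $1$, $x$ on $[2,R/2]$, and $R-x$ near $R$. Its
sign $\varepsilon_K$ is $+1$ on $K=A,B$ and $-1$ on $K=X,Y$. With $q=p''$,
(N2) gives
\begin{equation}\label{var}
\|T(f)\Omega\|^2=\frac c{48\pi^2}\int_0^\infty
|\hat q(\nu)-\hat q(R\nu)|^2\frac{d\nu}\nu=O(\ln R).
\end{equation}

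For each of the four intervals, the map $g_K=\exp\int dx/|f|$ takes $K$
onto $(0,\infty)$ and $|f|$ to $k_{(0,\infty)}$. It is M\"obius near each
end point, so it extends to a diffeomorphism of $S^1$. Let $\sigma_K$ be
the restriction of $\omega^{g_K}$ to $\A(K)$. Its modular group is
$\Ad e^{-2\pi it\varepsilon_KT(f)}$. Put
$$\sigma=\sigma_A\otimes\sigma_B\ \text{ on }M,\qquad
\sigma'=(\sigma_X\otimes\sigma_Y)F\ \text{ on }M'.$$
The groups $(d\sigma/d\sigma')^{it}$ and $e^{-2\pi itT(f)}$ act in the same
way on $M$ and on $\A(X)\vee\A(Y)$. These algebras generate $B(H)$ by
(N4). So for some real $\kappa_R$
\begin{equation}\label{geom}
d\sigma/d\sigma'=\exp(-2\pi T(f)-\kappa_R).
\end{equation}

Let $h$ be any diffeomorphism. Lemma \ref{one}, applied to $hg_K^{-1}$ on
$(0,\infty)$, and the chain rule for the Schwarzian give
\begin{equation}\label{four}
S_K(\omega^h,\sigma_K)=-\frac c{12}\int_K|f|\big(\{h,x\}-\{g_K,x\}\big)dx
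+\frac c{12}\ln\frac{\lambda_K(h)}{\lambda_K(g_K)}.
\end{equation}
Apply Lemma \ref{dual} to $\Psi=U(h)^*\Omega$, and expand both entropies by
(2) and (4) of Th. \ref{facts}. All terms are finite, and we obtain
\begin{equation}\label{balance}
\I(hA,hB)-\Gamma(hA,hB)+\sum_K\varepsilon_KS_K(\omega^h,\sigma_K)
=\kappa_R-\frac c{12}\int f\{h,x\}dx.
\end{equation}

Ad (1): Fix $R$ and insert (\ref{four}) in (\ref{balance}). The terms with
$\{h,x\}$ cancel. Each end point belongs to two intervals of opposite sign,
so
$$\sum_K\varepsilon_K\ln\lambda_K(h)=2\ln\eta(A,B)-2\ln\eta(hA,hB).$$
The other terms do not depend on $h$. Every pair of intervals with disjoint
closures is of the form $(hA,hB)$, and (1) follows.

Ad (2): Now take $h$ to be the identity and let $R\to\infty$. We claim that
the four numbers $S_K(\omega,\sigma_K)$ are bounded. Indeed
$\sigma_B=\omega_B$, and the values for $X$ and $Y$ do not depend on $R$, the
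latter by dilation invariance. Normalize $g_A$ to be the identity on
$[2,R/2]$. The integral in (\ref{four}) then comes from $(1,2)$ and
$(R/2,R)$, and does not depend on $R$. Moreover $g_A=\alpha(x-1)$ near $1$
and $g_A=\beta R^2/(R-x)$ near $R$, with $\alpha,\beta>0$ independent of $R$.
So $\lambda_A(g_A)=\alpha(R-1)^2/\beta R^2$, and the claim follows.

By (\ref{balance}) and (1) we get $\kappa_R=\frac c6\ln R+O(1)$. By
(\ref{gamma}), $S(\omega',\sigma')$ is bounded, where $\omega'=\omega|_{M'}$.
By (\ref{geom}),
$$
\Big(\frac{d(\omega_A\otimes\omega_B)}{d\omega'}\Big)^{it}
=e^{-it\kappa_R}\,[D\omega_A:D\sigma_A]_t\,e^{-2\pi itT(f)}\,
[D\omega':D\sigma']_t^*.
$$
Take the vacuum expectation and use (\ref{coc}) and (\ref{var}):
$$\big|\E e^{-it(L-\kappa_R)}-1\big|\le C\big(|t|^{1/2}+|t|(\ln R)^{1/2}\big),$$
with $C$ independent of $R$ and $t$. Hence the characteristic function of
$(L-\kappa_R)/\ln R$ tends to $1$ pointwise, which proves (2).
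\end{proof}

\subsection{Intermediate type I factors}

For $R\ge10$ put $\ell=\ln R$ and
$$A_0=(3,R)\subset A_1=(2,2R),\qquad
B_0=(-\infty,0)\subset B_1=S^1\setminus[1,3R].$$
Then $\ln\eta(A_i,B_i)=\ell+O(1)$ for $i=0,1$. A {\bf stretch} from $R$ to $R'$
is a diffeomorphism which is the identity near $[0,3]$ and is
$x\mapsto R'x/R$ near the closed arc $[R,\infty]$. It carries the four
intervals for $R$ to those for $R'$.

For $R=10$ use the split property to choose type I factors with
$$\A(A_0)\subset N_a\subset\A(A_1),\qquad\A(B_0)\subset N_b\subset\A(B_1).$$
For other $R$, transport them by a stretch. A stretch from $R$ to itself is
implemented by a product of unitaries from $\A(A_0)$ and $\A(B_0)$, and so
normalizes $N_a$ and $N_b$. Therefore every stretch from $R$ to $R'$ carries
the factors for $R$ to those for $R'$.

Put $N_e=(N_a\vee N_b)'$, and write $H=H_a\otimes H_b\otimes H_e$ accordingly.
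Let $\rho,\rho_a,\rho_b$ be the density matrices of $\omega$ on $N_a\vee N_b$,
$N_a$ and $N_b$, and put $\pi=\rho_a\otimes\rho_b$. We identify density
matrices with states. The rank of a projection is taken in the indicated type I
factor. Each of our entanglement measures of $\rho$ lies between its values for
$(A_0,B_0)$ and $(A_1,B_1)$. So it suffices to prove the required estimates for
$\rho$, with $\ell$ in place of $\ln\eta$.

Apply Prop. \ref{two} and Lemma \ref{tests} to $(A_0,B_0)$ for the first of the
following statements, and to $(A_1,B_1)$ for the other two. As $R\to\infty$:
\begin{itemize}
\item[(T1)] For $r<c/6$ there are projections $x\in N_a\vee N_b$ with
$\omega(x)\to1$ and $\pi(x)\le e^{-r\ell}$.
\item[(T2)] If $r>c/6$, $y\in N_a\vee N_b$, $0\le y\le1$ and
$\pi(y)=O(e^{-r\ell})$, then $\omega(y)\to0$.
\item[(T3)] $S(\rho,\pi)\le\frac c6\ell+O(1)$.
\end{itemize}

\begin{lemma}\label{tight}
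For each $\delta>0$ there is an integer $k$ such that for all $R\ge10$:

(1) $N_e$ contains a projection $Q$ of rank at most $k$ with
$\omega(Q)\ge1-\delta$;

(2) the spectral projection $\Pi$ of $\rho$ for $[1/k,1]$ satisfies
$\omega(\Pi)\ge1-\delta$.
\end{lemma}

\begin{proof}
Let $\tau$ be the restriction to $N_e$ of the state $(\omega_X\otimes\omega_Y)F$
of the pair $(A_0,B_0)$. A stretch is M\"obius on $X$ and on $Y$, so it
transports these states into each other. Thus the eigenvalues of $\tau$ do not
depend on $R$. By (\ref{gamma}), $S(\omega|_{N_e},\tau)\le C$ for all $R$. If
$Q$ projects onto the first $k_0$ eigenvectors of $\tau$, then (\ref{binary})
gives
$$\omega(1-Q)\le\frac{C+1}{-\ln\tau(1-Q)}.$$
This is at most $\delta/2$ for a suitable $k_0$ independent of $R$.

Since $\omega$ is pure on $B(H)$, the nonzero eigenvalues of $\rho$ are those of
$\omega|_{N_e}$. So the largest $k_0$ of them have sum at least $1-\delta/2$. Any
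$k\ge\max(k_0,2k_0/\delta)$ will do.
\end{proof}

Note that $\Pi$ has rank at most $k$ and that $\Pi\le k\rho$. Let $P_r$ be the
spectral projection of $\rho_a$ for $[e^{-r\ell},1]$, and let $P_r^b$ be that of
$\rho_b$. Both have rank at most $e^{r\ell}$.

\begin{proposition}\label{spec}
As $R\to\infty$, $\omega(P_r)\to0$ if $r<c/12$, and $\omega(P_r)\to1$ if $r>c/12$.
The same holds for $P^b_r$.
\end{proposition}

\begin{proof}
The argument is symmetric in $a$ and $b$. Let $r<c/12$. A positive operator $Z$
on $\mathbb C^d\otimes H_b$ satisfies
$Z\le d\,(1\otimes\mathrm{Tr}_{\mathbb C^d}Z)$. Hence
$$P_r\rho P_r\le e^{r\ell}P_r\otimes\rho_b\le e^{2r\ell}\pi.$$
Take $x$ from (T1) with exponent larger than $2r$. Then $\|xP_r\Omega\|\to0$, and
so $\omega(P_r)\le\|xP_r\Omega\|+\|(1-x)\Omega\|\to0$.

Let $r>c/12$, and choose $r'<c/12$ with $r+r'>c/6$. Put $W=(1-P_r)(1-P^b_{r'})$
and $y=W\Pi W$, with $\Pi$ from Lemma \ref{tight}. Then
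$\pi(y)\le ke^{-(r+r')\ell}$, so $\|\Pi W\Omega\|^2=\omega(y)\to0$ by (T2). Now
$\omega(W)\le\|\Pi W\Omega\|+\sqrt\delta$, and $\delta$ is arbitrary, so
$\omega(W)\to0$. Since $\omega(P^b_{r'})\to0$ by the first part, we conclude that
$\omega(1-P_r)\to0$.
\end{proof}

\subsection{Relative entropy of entanglement, distillation and cost}

We prove (1) of Th. \ref{main}.

\medskip\noindent{\it Lower bounds.} Let $0<r<c/12$ and $\delta>0$. Take $k,Q,\Pi$
from Lemma \ref{tight}, and put $W=1-P_r$ and $y=W\Pi W$. By Prop. \ref{spec},
$\omega(y)\ge1-\delta-o(1)$. For unit vectors $\alpha\in H_a$ and $\beta\in H_b$,
$$\langle\alpha\otimes\beta,y\,\alpha\otimes\beta\rangle
\le k\langle\alpha\otimes\beta,W\rho W\alpha\otimes\beta\rangle
\le k\langle\alpha,W\rho_aW\alpha\rangle\le ke^{-r\ell}.$$
So $\sigma(y)\le ke^{-r\ell}$ for every separable state $\sigma$, and
(\ref{binary}) gives $\liminf\Erel/\ell\ge(1-\delta)r$.

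A state $\tau$ obtained from $\Phi_d$ by LOCC is dominated by $d$ times a separable
state. Hence $\tau(y)\le dke^{-r\ell}$. If $\|\tau-\rho\|\le2\epsilon$, then also
$\tau(y)\ge1-\delta-\epsilon-o(1)$. Taking $\delta<1-\epsilon$ we get
$\liminf\Ecost/\ell\ge r$.

For distillation, choose finite rank projections $V_a\in N_a$ and $V_b\in N_b$ with
$V_b\le1-P^b_r$, $\omega(V_a)\to1$ and $\omega(V_b)\to1$. Let $\Psi$ be the
normalization of $V_aV_bQ\Omega$. It lies in a product of finite dimensional
subspaces, the third of dimension at most $k$. For small $\delta$ and large $R$ we
have $\|\Psi-\Omega\|\le2\sqrt\delta$, and the reduced density matrix of $\Psi$ on
$H_b$ has norm at most $2e^{-r\ell}$. So Th. \ref{merge} applies to $\Psi$ with
$d=\lfloor e^{r\ell}/\ell\rfloor$. Extend the protocol arbitrarily to the orthogonal
complements of the ranges of $V_a$ and $V_b$. Applied to $\rho$, it gives a state
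with value at least $1-4\sqrt\delta-o(1)$ on $\Phi_d$. Thus
$\liminf\Edist/\ell\ge r$.

Letting $\delta\to0$ and $r\to c/12$ proves the three lower bounds.

\medskip\noindent{\it Upper bounds.} Let $r>c/12$. Write $P=P_r=e_1+\dots+e_d$ as a
sum of $d\le e^{r\ell}$ minimal projections of $N_a$, and put $W=1-P$. By Prop.
\ref{spec}, $\|\rho-P\rho P\|_1\to0$.

The party $b$ can prepare the normalization of $P\rho P$ locally and teleport the
part $a$ by means of $\Phi_d$. So $\Ecost\le r\ell$ for large $R$.

The operator $\tau_0=\sum_ie_i\rho e_i$ is separable, has trace at most one, and
satisfies $P\rho P\le d\tau_0$. Hence a state obtained from $\rho$ by LOCC has value
at most $d/d'+o(1)$ on $\Phi_{d'}$. So $\Edist\le r\ell+O(1)$.

Finally consider the states $\tilde\rho=\tau_0+W\rho W$ and $\tau=\tau_0+W\pi$. The
second is separable. Both are invariant under the pinching by $e_1,\dots,e_d,W$,
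which sends $\rho$ to $\tilde\rho$, and $\rho\le(d+1)\tilde\rho$. By Th. \ref{facts},
$$\Erel\le S(\rho,\tau)=S(\rho,\tilde\rho)+S(\tilde\rho,\tau)
\le\ln(d+1)+S(W\rho W,W\pi).$$
Pinching by $P,W$ and using (T3), we have
$$S(W\rho W,W\pi)\le\frac c6\ell+O(1)-S(P\rho P,P\pi).$$
Take $x$ from (T1) with any exponent $r'<c/6$. Then $\omega(PxP)\to1$, and
$P\pi\le\pi$. So (\ref{binary}) gives $S(P\rho P,P\pi)\ge r'\ell-o(\ell)$. Therefore
$\limsup\Erel/\ell\le r+c/6-r'$. Letting $r\to c/12$ and $r'\to c/6$ completes the
proof of (1). \qed

\subsection{Negativity: the lower bound}\label{seclow}

Let ${\cal N}=\exp\Eneg(\rho)$. For a unit vector $e\in H_e$, let
$\zeta\in H_a\otimes H_b$ be the component of $\Omega$ along $e$, so that
$|\zeta\rangle\langle\zeta|\le\rho$. Let $\zeta=\sum_is_i\,\alpha_i\otimes\beta_i$ be
its Schmidt decomposition, with $s_1\ge s_2\ge\cdots$. The element
$$\sum_{i,j\le n}|\alpha_i\rangle\langle\alpha_j|\otimes
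(|\beta_i\rangle\langle\beta_j|)^{op}$$
is a flip and has norm one. The functional which defines $\Eneg$ takes on it the
value $\langle\theta,\rho\theta\rangle\ge(\sum_{i\le n}s_i)^2$, where
$\theta=\sum_{i\le n}\alpha_i\otimes\beta_i$. Hence for every $d\geq1$
\begin{equation}\label{tail}
\sum_{i>d}s_i^2\le s_d\sum_is_i\le\frac1d\Big(\sum_is_i\Big)^2\le\frac{\cal N}d.
\end{equation}

We show by a change of state that these tails cannot all be too small. For large
$\ell$ take a smooth $\chi$ with $0\le\chi\le1$ and $|\chi'|\le2$, supported in
$[2,\ell-1]$ and equal to $1$ on $[3,\ell-2]$. Put
$$G(y)=y+\ell\,\frac{\int_{-\infty}^y\chi}{\int\chi},\qquad
h(\pm e^y)=\pm e^{G(y)}.$$
Then $h$ is a stretch from $R$ to $R^2$. Since
$N_a\vee N_e=N_b'\subset\A((0,\infty))$, formula (\ref{logeq}) gives
\begin{equation}\label{tilt}
S(\omega^h|_{N_b'},\omega|_{N_b'})\le\frac c{24}\ell+O(1).
\end{equation}
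The state $\omega^h$ on the factors for $R$ is isomorphic to the vacuum on the factors
for $R^2$. So Lemma \ref{tight} gives orthonormal vectors $e_1,\dots,e_m\in H_e$,
$m\le k$, whose span has a projection $Q$ with $\omega^h(Q)\ge1-\delta$.

Fix $0<r<r'<c/12$ and put $d=\lfloor e^{2r\ell}\rfloor$. Let $\zeta_j$ be the component
of $\Omega$ along $e_j$. Let $P\in N_a$ project onto the span of the first $d$ Schmidt
vectors in $H_a$ of all the $\zeta_j$. It has rank at most $kd$. Split the density
matrix of $\omega^h$ on $N_a$ at the eigenvalue $e^{-2r'\ell}$. Prop. \ref{spec} for
$R^2$ gives
$$\omega^h(P)\le o(1)+kd\,e^{-2r'\ell}\to0.$$
Thus $y=(1-P)Q\in N_b'$ satisfies $\omega^h(y)\ge1-\delta-o(1)$. On the other hand, by
(\ref{tail}),
$$\omega(y)=\sum_j\|(1-P)\zeta_j\|^2\le k{\cal N}/d.$$
Now (\ref{binary}) and (\ref{tilt}) yield
$$\ln d-\ln k-\ln{\cal N}\le\ln\frac1{\omega(y)}
\le\frac{\frac c{24}\ell+O(1)}{1-\delta-o(1)}.$$
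Letting $R\to\infty$, then $\delta\to0$ and $r\to c/12$, we obtain
$$\liminf\frac{\Eneg}\ell\ge\frac c6-\frac c{24}=\frac c8.$$

\subsection{Negativity: the upper bound}\label{secup}

In this section $\A$ is any conformal net. We extend $T$ linearly to complex vector
fields and use three more standard facts (cf. \cite{GW}, \cite{BGL}). First,
$T(f)\Omega=0$ if the smooth field $f$ extends holomorphically to the upper half
plane. Second, for a smooth path of diffeomorphisms $g_t$ the phases can be chosen so
that $\xi_t=U(g_t)^*\Omega$ solves $\dot\xi=-iT(\dot g/g')\xi$. Third, the modular
conjugation $J$ of $\A((0,\infty))$ satisfies $J\A(K)J=\A(-K)$.

Let $\gamma$ be a smooth embedding of $S^1$ in the Riemann sphere. Let $D_+$ and $D_-$
be the domains to its left and right, and let $\varphi_\pm$ be Riemann maps of $D_\pm$
onto the upper and lower half planes. They are smooth up to the boundary, and can be
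chosen to depend smoothly on parameters. Then $g_\pm=\varphi_\pm\circ\gamma$ are
diffeomorphisms of $S^1$. Put
$$\xi_\pm=U(g_\pm)^*\Omega,\qquad Z(\gamma)=|\langle\xi_-,\xi_+\rangle|,\qquad
\phi_\gamma(m)=\frac{\langle\xi_-,m\xi_+\rangle}{\langle\xi_-,\xi_+\rangle},\quad
m\in B(H).$$
The last two are independent of all choices, and are unchanged when $\gamma$ is followed
by a M\"obius map. $Z$ is also independent of the parametrization. We have
$\|\phi_\gamma\|\le1/Z(\gamma)$.

\begin{lemma}\label{ward}
Let $\gamma_t$ be a smooth family of embeddings isotopic to the identity, and put
$v=\dot\gamma/\gamma'$. Then $Z(\gamma_t)\ne0$, and
\begin{align}
\frac d{dt}\phi_\gamma(m)&=i\,\frac{\langle T(\bar v)\xi_-,m\xi_+\rangle
-\langle\xi_-,mT(v)\xi_+\rangle}{\langle\xi_-,\xi_+\rangle},\label{w1}\\
\frac d{dt}\ln Z(\gamma)&=\frac c{24\pi}\,\mathrm{Im}\sum_\pm
\int_{\partial D_\pm}\dot\gamma\,\{\varphi_\pm,z\}\,dz,\label{w2}
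\end{align}
where both boundaries are positively oriented.
\end{lemma}

Formula (\ref{w2}) is a form of the first variation of the universal Liouville action
of \cite{TT}.

\begin{proof}
The fields $v_\pm=\dot g_\pm/g_\pm'$ are real. Differentiating
$g_\pm=\varphi_\pm\circ\gamma$ gives
$(g_\pm)_*(v_\pm-v)=\dot\varphi_\pm\circ\varphi_\pm^{-1}$. So both $(g_+)_*(v_+-v)$ and
$(g_-)_*(v_--\bar v)$ are holomorphic in the upper half plane. By (N2),
$$T(v_+-v)\xi_+=\beta_+\xi_+,\qquad T(v_--\bar v)\xi_-=\bar\beta_-\xi_-,$$
where $\beta_\pm=-\frac c{24\pi}\int(v_\pm-v)\{g_\pm,x\}dx$. Since
$\dot\xi_\pm=-iT(v_\pm)\xi_\pm$, we find
$$\frac d{dt}\langle\xi_-,m\xi_+\rangle=i\langle T(\bar v)\xi_-,m\xi_+\rangle
-i\langle\xi_-,mT(v)\xi_+\rangle+i(\beta_--\beta_+)\langle\xi_-,m\xi_+\rangle.$$
For $m=1$ the first two terms cancel. The overlap thus solves a linear equation along
any isotopy. It has modulus one for the identity embedding, so it never vanishes, and
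(\ref{w1}) follows. Moreover
$$\frac d{dt}\ln Z=\mathrm{Im}(\beta_+-\beta_-)
=\frac c{24\pi}\,\mathrm{Im}\int v\,(\{g_+,x\}-\{g_-,x\})\,dx.$$
This is (\ref{w2}), because $\{g_\pm,x\}=\{\varphi_\pm,z\}\gamma'^2+\{\gamma,x\}$.
\end{proof}

Choose the coordinate so that $\bar A$ and $\bar B$ are compact subsets of
$(-\infty,0)$, with $A$ to the left of $B$. Call $\gamma$ a {\bf zigzag} if
$\gamma(x)=x$ near $\bar A$, $\gamma(x)=-x$ near $-\bar B$, the arc from $A$ to $-B$ is
mapped into the closed lower half plane, and the arc from $-B$ to $A$ into the closed
upper half plane. Both half planes include $\infty$. Thus a zigzag runs forwards through
$A$ and backwards through $B$.

\begin{proposition}\label{zig}
Zigzags exist, and $\Eneg\le-\ln Z(\gamma)<\infty$ for every zigzag $\gamma$.
\end{proposition}

\begin{proof}
For $b\in\A(B)$ put $\tilde b=Jb^*J$. This is an isomorphism of $\A(B)^{op}$ onto
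$\A(-B)$. By the split property the map $a\otimes b^{op}\mapsto a\tilde b$ is isometric
for the minimal norm. So it suffices to prove
\begin{equation}\label{pt}
\omega(ab)=\phi_\gamma(a\tilde b),\qquad a\in\A(A),\ b\in\A(B).
\end{equation}

Take a smooth decreasing $\chi:[0,\infty)\to[0,1]$ which is $1$ near $-\bar B$ and $0$ near
$-\bar A$. For $w$ in a thin strip around the imaginary axis,
$$\gamma_w(x)=x\,e^{w\chi(|x|)}$$
is an embedding, and it depends holomorphically on $w$. The right side of (\ref{w1}) is
complex linear in $v$, so $w\mapsto\phi_{\gamma_w}(a\tilde b)$ is holomorphic.

For real $w$, $\gamma_w$ is a diffeomorphism of $S^1$ which is the identity on $A$ and a
dilation on $-B$, and we may take $g_\pm=\gamma_w$. If $\Delta$ is the modular operator of
$\A((0,\infty))$, this gives
$$\phi_{\gamma_w}(a\tilde b)=\langle\Omega,a\Delta^{-iw/2\pi}\tilde b\,\Omega\rangle.$$
The right side is continuous for $0\le\mathrm{Im}\,w\le\pi$ and holomorphic in the
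interior. So the identity persists at $w=i\pi$, where
$\Delta^{1/2}\tilde b\Omega=J\tilde b^*\Omega=b\Omega$. This proves (\ref{pt}) for
$\gamma_{i\pi}$, which is a zigzag.

Any two zigzags are joined by an isotopy which is constant near $\bar A\cup-\bar B$. To see
this, push the two connecting arcs into the open half planes away from their ends, and
recall that simple arcs in a disc with the same ends are isotopic. Along such an isotopy
$v$ vanishes near $\bar A\cup-\bar B$. Then $T(\mathrm{Re}\,v)$ and $T(\mathrm{Im}\,v)$
commute with $a\tilde b$, and (\ref{w1}) vanishes. Hence (\ref{pt}) holds for all zigzags.
\end{proof}

\begin{proof}[Proof of (3) and (2) of Th. \ref{main}]
By a real M\"obius transformation we pass to $A=(-1,-e^{-s})$ and $B=(e^{-s},1)$, so that
$s=\ln\eta+O(1)$. For large $s$ choose a zigzag $\gamma_s$ as follows. Its lower arc goes
from $-e^{-s}$ to the negative imaginary axis, follows that axis outwards, and then turns
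to reach $1$ from the right. Its upper arc is the negative of the lower one. We arrange
that in the annulus $2e^{-s}\le|z|\le\frac12$ the curve consists exactly of the four half
axes, that its part in $|z|\ge\frac12$ is fixed, and that its part in $|z|\le2e^{-s}$ is
$e^{-s}$ times a fixed figure.

Parametrize the curves so that $\partial_s\gamma$ is $-z$ on the inner part, $0$ on the
outer part, and a real multiple of $z$ on the half axes. Write $\varphi$ for $\varphi_\pm$
on $D_\pm$. Since $\varphi$ is real on the half axes, so is the form $z\{\varphi,z\}dz$. In
(\ref{w2}) we may therefore replace $\partial_s\gamma$ by $-z$ for $|z|<e^{-s/2}$ and by $0$
elsewhere. Cauchy's theorem in $D_\pm\cap\{|z|<e^{-s/2}\}$ gives
\begin{equation}\label{circle}
\frac d{ds}\ln Z(\gamma_s)=\frac c{24\pi}\,\mathrm{Im}
\oint_{|z|=e^{-s/2}}z\,\{\varphi,z\}\,dz,
\end{equation}
with the circle oriented counterclockwise.

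Consider one of the four quadrants of the annulus, and use the variable $\zeta=e^sz^2$. The
quadrant becomes half of the annulus $4e^{-s}<|\zeta|<e^s/4$. The function $\varphi$ maps it
injectively into a half plane and is real on the two straight sides. By Schwarz reflection
it extends to a univalent meromorphic function on the whole $\zeta$-annulus. These annuli
exhaust $\mathbb C\setminus\{0\}$.

Normalize the functions by M\"obius maps so that their $2$-jets at $\zeta=1$ are that of the
identity. By the usual compactness of univalent functions, every sequence $s\to\infty$ has a
subsequence along which they converge locally uniformly to a univalent meromorphic function
on $\mathbb C\setminus\{0\}$. Such a function is M\"obius. Hence $\{\varphi,\zeta\}\to0$
uniformly on $|\zeta|=1$, and on the circle in (\ref{circle})
$$z^2\{\varphi,z\}=4\zeta^2\{\varphi,\zeta\}-\frac32\longrightarrow-\frac32.$$
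So (\ref{circle}) tends to $\frac c{24\pi}(-3\pi)=-\frac c8$. Integrating in $s$ gives
$-\ln Z(\gamma_s)=\frac c8s+o(s)$. With Prop. \ref{zig} this proves (3), and together with
\S\ref{seclow} it proves (2).
\end{proof}

\section{CFT in two dimensions}

Let $\B$ be a local conformal net on the two dimensional Einstein cylinder, as in \S2 of
\cite{KL}, with central charges $c_L,c_R$. For an interval $K$ of the time zero circle, let
$\A(K)$ be the algebra of the double cone with base $K$. We define $\eta$, $\I$ and the
entanglement measures as before.

We assume that these algebras satisfy (N4). This holds for finite index extensions of a
product of two completely rational chiral nets (cf. \cite{KL}, \cite{X}, \cite{X2}). It also
holds, with $\mu=1$, for every split net with finite mutual information which satisfies Haag
duality for two double cones. In that case nothing is assum ed about rationality or about the
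chiral algebras.

\begin{theorem}\label{main2}
Under these assumptions, for $0<\epsilon<1$ and $\eta\to\infty$, each of $\Erel$, $\Edist$ and
$\Ecost$ equals $\frac{c_L+c_R}{12}\ln\eta+o(\ln\eta)$, and
$$\Eneg=\frac{c_L+c_R}8\ln\eta+o(\ln\eta).$$
The upper bound for $\Eneg$ holds for every split net.
\end{theorem}

\begin{proof}
Let $T^+,T^-$ be the chiral parts of the energy density on the time zero circle. They generate
commuting projective representations $U^\pm$ of the covering group of the diffeomorphisms, with
$U^\pm(\exp tf)=e^{\pm itT^\pm(f)}$. Put
$$U(g)=U^+(g)U^-(g),\qquad T=T^++T^-,\qquad c=c_L+c_R.$$
Here $U$ implements the diffeomorphisms of the time zero circle. Properties (N1)--(N3) hold for
these data. Indeed, the Schwarzian terms and the two point functions of $T^+$ and $T^-$ add, and
$e^{-2\pi itT(k_K)}$ is the modular group of the double cone over $K$. Only (N1)--(N4) were used
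in \S\ref{secdual}--\S\ref{seclow}. So everything except the upper bound for $\Eneg$ is proved.

For that bound, assign to a pair of embeddings $\gamma,\hat\gamma$ the vectors
$\xi_\pm=U^+(g_\pm)^*U^-(\hat g_\pm)^*\Omega$, with the lifts chosen continuously along isotopies
from the identity. The representation $U^-$ is the complex conjugate of one of positive energy.
So the computation in Lemma \ref{ward} applies to each factor. A variation of $\gamma$ contributes
to (\ref{w1}) a term linear in $v$, and a variation of $\hat\gamma$ a term antilinear in $\hat v$.
Their contributions to (\ref{w2}) have the same form, each with its own central charge.

In the proof of Prop. \ref{zig} take the pair $(\gamma_w,\gamma_{-\bar w})$. The resulting function
of $w$ is again holomorphic. For real $w$ the unitary $U^+(\gamma_w)U^-(\gamma_{-w})$ acts trivially
on $\A(A)$, and on $\A(-B)$ it acts as the boost $e^{iwT(k_{(0,\infty)})}=\Delta^{-iw/2\pi}$. The
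conjugation $J$ reflects both space and time, so $J\A(B)J=\A(-B)$. At $w=i\pi$ both embeddings equal
$\gamma_{i\pi}$. The rest of the argument, with $\hat\gamma=\gamma$, is that of \S\ref{secup} with
$c=c_L+c_R$.
\end{proof}

Suppose $c_L=c_R=c_0$. If $A$ has length $l$ and $B$ is the complement of its $\delta$-neighborhood,
then $\eta\sim l^2/\delta^2$, and the first three measures are asymptotic to
$\frac{c_0}3\ln\frac l\delta$, the value of \cite{HLW}. If $A$ and $B$ have lengths $l_1,l_2$ and are a
distance $\delta$ apart, then $\Eneg\sim\frac{c_0}4\ln\frac{l_1l_2}{\delta(l_1+l_2)}$, the value of
\cite{CCT}.

\begin{remark}
Prop. \ref{two} also gives $\I=\frac{c_L+c_R}6\ln\eta+O(1)$ for these nets. The value of this
coefficient for irrational theories is asked for in \S4 of \cite{KF}. We have not determined the
subleading terms of the entanglement measures, and our lower bounds do not cover nets of infinite
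global index.
\end{remark}

\end{document}
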